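\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\D}{\mathrm d}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Nc}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\Oh}{\mathcal O}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cip}{\stackrel{\p}{\to}}

\begin{document}

\title[Recovering the Brownian part of an It\^o semimartingale]
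{Recovering the Brownian part of an It\^o semimartingale:\\
an entropy test and the critical index $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Brownian part of an It\^o semimartingale can be recovered,
up to a drift, from high-frequency observations of one path. For L\'evy processes
this is known to be always possible. If the jump coefficient is a Lipschitz
function of a semimartingale and the jumps are dominated by a L\'evy measure with
tail $\ov\Pi$, we show that it is possible exactly when
$\int_0^1x\ov\Pi(x)^{3/2}\D x<\infty$. The critical Blumenthal--Getoor index is
therefore $4/3$. Below it, an explicit procedure that uses no information about
the model attains the optimal rate exponent. Above it, one process can have two
decompositions whose Brownian motions differ by a function of infinite variation.
More generally, for every L\'evy measure and every closed convex symmetric class
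of time profiles of the jump compensator, we prove that recovery is possible if
and only if an integral involving the local entropy of the class converges.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be an It\^o semimartingale with the decomposition
\begin{equation}\label{eq:dec}
X_t=\int_0^tb_s\D s+X^c_t+Y_t,\qquad X^c_t=\int_0^t\sigma_s\D W_s,\qquad t\in[0,1],
\end{equation}
where $W$ is a standard Brownian motion and $Y$ is the compensated sum of the
jumps, which we take to be bounded by $1$. We ask whether the path of the Brownian
part $X^c$, and with it that of $Y$, can be recovered from the increments
$\Delta_i^nX=X_{i/n}-X_{(i-1)/n}$, $i\le n$, as $n\to\infty$.

The question has to be posed modulo drifts. Let $\HH$ be the Cameron--Martin space
of functions $A=\int_0^\cdot h(s)\D s$ with finite energy
$\|A\|_\HH^2=\int_0^1h(s)^2\D s$. Adding $A\in\HH$ to a Brownian motion gives an
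equivalent law, so an error in $\HH$ is unavoidable. By a \emph{model} we mean a
process together with a filtration in which~\eqref{eq:dec} holds. A class of models
is \emph{recoverable} if there are processes $\hat X^n$, computed from the $n$
increments and possibly from independent randomness, such that in every model of
the class
\begin{equation}\label{eq:rec}
\|\hat X^n-X^c-A\|_\infty\cip0\qquad\text{for some random }A\in\HH.
\end{equation}
The class is \emph{ambiguous} if some process belongs to it in two different
filtrations, and the difference of the two Brownian parts is a.s.\ not in $\HH$.
An ambiguous class is not recoverable. Knowing the whole path and its law does not
help either.

Gonz\'alez C\'azares and Ivanovs~\cite{GI} proved that L\'evy processes are
recoverable, with linear $A$, whatever the activity of the jumps. Their main
procedure reorders normal increments, and Borovkov~\cite{Bor} showed that normal
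quantiles serve equally well. The analysis rests on exchangeability of the
increments, possibly under a dominating measure, and in~\cite[\S2.2.2]{GI} it is
asked whether some other structure could take its place. Outside this setting,
Gloter, Loukianova and Mai~\cite{GLM} recover the continuous part of a jump
diffusion whose jumps have finite variation, as a step towards efficient drift
estimation. Mies~\cite{Mies} estimates the drift under jumps of infinite
variation, assuming that they are symmetric. We know of no criterion for
asymmetric jumps of infinite variation whose law changes in time.

We take up the question of~\cite{GI} for all procedures at once, and find that the
L\'evy case is exceptional. For stochastic equations with Lipschitz coefficients,
recovery is possible below the Blumenthal--Getoor index $4/3$ and impossible above
it. An integral test decides every case (Theorem~\ref{thm:sde}). Our most general
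result, Theorem~\ref{thm:main}, gives a necessary and sufficient condition for an
arbitrary L\'evy measure and an arbitrary closed convex symmetric constraint on
the time dependence of the compensator. It shows, in particular, that such a
constraint permits recovery under every L\'evy measure if and only if it is
finite-dimensional.

These results concern paths rather than characteristics. An identifiability
boundary for the latter was found by A\"it-Sahalia and Jacod~\cite{AJ}, and
thresholds for the exact separation of deterministic signals from Gaussian noise
were found by Lev, Peled and Peres~\cite{LPP}. Recall also that the quadratic
variation is a functional of the path alone~\cite{Kar}, whereas the
characteristics are measurable functions of the path and the law~\cite{NN}.
Theorem~\ref{thm:sde} shows that no functional of the path returns $X^c$ for all
semimartingales, even if errors of finite variation are allowed.

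\subsection{Method A: truncation at several scales}\label{sec:A}
Put $\psi_\eps(x)=(-\eps)\vee(x\wedge\eps)$ and $\chi_\eps(x)=x-\psi_\eps(x)$.
Let $S^\eps$ be the piecewise linear process with
$S^\eps_{k/n}=\sum_{i\le k}\psi_\eps(\Delta_i^nX)$, and let $L_j$ denote linear
interpolation of a function at the multiples of $2^{-j}$. The first procedure is
\begin{equation}\label{eq:A}
\hat X^n=\sum_{j\ge1}(L_j-L_{j-1})S^{e_j},\qquad
e_j=2^{-3j/2}\vee a_n,\qquad a_n=n^{-1/2}\log n.
\end{equation}
Thus the coarser the feature of the path, the higher the truncation level used to
compute it. Filters with a single threshold are standard, see~\cite{JP,Man}, and
truncated data have been used to estimate wavelet coefficients in~\cite{DJ}.

Here is a heuristic for the exponents. Suppose that jumps of size $\eps$ arrive at
rate $\eps^{-\beta}$, and that their skewness moves like a semimartingale. Over a
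window of length $h$ the skewness changes by $\sqrt h$, and about $1/h$ jumps are
needed to notice this. The change is therefore invisible when
$h\eps^{-\beta}\le1/h$, that is, when $\eps\ge h^{2/\beta}$. At
$\eps=h^{2/\beta}$ it shifts the compensator over the window by
$\eps h^{-1}\sqrt h=h^{2/\beta-1/2}$. This is more than a drift can account for
precisely when $\beta>4/3$, and for $\beta=4/3$ the critical size is $h^{3/2}$.

\subsection{Method B: fitting the compensator}\label{sec:B}
Write $\D t\,F_t(\D x)$ for the compensator of the jump measure of $X$, and let
$Y^\eps$ be the compensated sum of the truncated jumps $\psi_\eps(\Delta X_s)$.
Then
\begin{equation}\label{eq:trunc}
X_t-\sum_{s\le t}\chi_\eps(\Delta X_s)
=X^c_t+Y^\eps_t+\int_0^t\big(b_s-m_s(\eps)\big)\D s,\qquad
m_t(\eps)=\int\chi_\eps(x)F_t(\D x).
\end{equation}
The left side is a functional of the path, and $Y^\eps\to0$ as $\eps\to0$. The
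obstacle is the unknown function $m(\eps)$, which typically explodes. The second
procedure cuts the jump sizes into bands and fits the contribution of each band to
$m(\eps)$ by a convex programme, see~\eqref{eq:fit} and~\eqref{eq:B}.

The accuracy with which one function can be estimated is governed by local
entropy. This is the theory of Le~Cam~\cite{LC} and Birg\'e~\cite{Bir}; see
also~\cite{Ney} for convex classes. Our difficulty is that infinitely many errors
must be added up. They are biased and dependent, and their norms are only square
summable. Lemma~\ref{lem:series} shows that suitable fitting constraints force
them to add up as if they were orthogonal.

\section{The main results: integral tests and rates of convergence}
Throughout, $\Pi\ne0$ is a measure on $(0,1]$ with $\int x^2\Pi(\D x)<\infty$,
which serves as an upper bound on the jumps. Set
\[
\ov\Pi(x)=\Pi((x,1]),\qquad \Lambda(\eps)=\int_{(\eps,1]}x\,\Pi(\D x),\qquad
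V(N)=\int_0^1\big(\ov\Pi(x)\wedge N\big)\D x,\quad N\in(0,\infty],
\]
and let $\beta=\inf\{p\ge0:\int x^p\Pi(\D x)<\infty\}$ be the Blumenthal--Getoor
index. The concave function $V(N)$ measures the total size of the $N$ largest
jumps. We write $\|\cdot\|$, $\ip\cdot\cdot$ and $\BB$ for the norm, the inner
product and the closed unit ball of $L^2[0,1]$.

\subsection{Equations with Lipschitz coefficients}
Let $\Sc(\Pi)$ be the class of models~\eqref{eq:dec} with bounded $b$ and
\[
\sigma_t=\sigma(U_t),\qquad
Y_t=\int_0^t\!\!\int_Ec(U_{s-},z)\big(\mu(\D s,\D z)-\D s\,\lambda(\D z)\big).
\]
Here $\mu$ is a Poisson measure relative to the filtration, with intensity
$\D s\,\lambda(\D z)$. The factor $U$ is a finite-dimensional It\^o semimartingale
with bounded jumps, whose drift and predictable quadratic variation have bounded
densities. It may depend on $X$ and need not be observed. The function $\sigma$ is
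bounded and Lipschitz, and
\[
|c(u,z)|\le\gamma(z),\qquad |c(u,z)-c(u',z)|\le C\gamma(z)|u-u'|
\]
for some constant $C$ and some $\gamma:E\to(0,1]$ that maps $\lambda$ to $\Pi$.
We allow $c$ to be random and $\F_0$-measurable.

\begin{theorem}\label{thm:sde}
The class $\Sc(\Pi)$ is recoverable if and only if
\begin{equation}\label{eq:test43}
\int_0^1x\,\ov\Pi(x)^{3/2}\D x<\infty.
\end{equation}
If the integral diverges, there is a process with two decompositions
$X=W+Y=W'+Y'$ in $\Sc(\Pi)$, with $b=0$, $\sigma=1$ and the same
three-dimensional Brownian factor $U$, such that $W-W'$ a.s.\ has infinite
variation.
\end{theorem}

Condition~\eqref{eq:test43} holds for $\beta<4/3$. It fails for $\beta>4/3$ and
for the tail $\ov\Pi(x)\sim x^{-4/3}$. The coefficient $c$ in our example is
random. Conditioning on it shows that recovery also fails over the models with
deterministic coefficients, even if $U$ is observed.

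Below the critical index the simple Method~A suffices.

\begin{theorem}\label{thm:rate}
Let $\beta<4/3$. In every model of $\Sc(\Pi)$ the process~\eqref{eq:A}
satisfies~\eqref{eq:rec}, and for any $p>\beta\vee1$ there are processes $A^n$
such that
\begin{equation}\label{eq:rate}
\|A^n\|_\HH=\Oh_\p(1),\qquad n^{(2-p)/2}\|\hat X^n-X^c-A^n\|_\infty\cip0.
\end{equation}
For $p<\beta\vee1$ there is a L\'evy process in $\Sc(\Pi)$ for which no procedure
satisfies~\eqref{eq:rate}.
\end{theorem}

The transition is thus abrupt. As $\beta$ increases from $1$ to $4/3$, the optimal
exponent decreases from $1/2$ to $1/3$, and beyond that point consistency is lost.
The exponent in~\eqref{eq:rate} is twice the exponent $(2-p)/4$ of~\cite{GI}. This
is because we discount a drift of bounded energy, whereas only a linear one is
discounted there.

Above the critical index we can say how rough the undetermined part is.

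\begin{prop}\label{prop:rough}
Let $\beta>4/3$, and let $R$ be the difference of the Brownian parts in two
decompositions of one process in $\Sc(\Pi)$. For $p\in(\beta,2]$ we have
$\sum_{i\le n}(\Delta_i^nR)^2=\Oh_\p(n^{2-4/p})$ along $n=2^j$. In the example of
Theorem~\ref{thm:sde} this fails for every $p\in(0,\beta)$.
\end{prop}

For $\beta<2$ this is the exponent of a fractional Brownian motion with Hurst
index $2/\beta-1/2$, as predicted in \S\ref{sec:A}.

\subsection{General structural assumptions}
Let $\K$ be any closed convex symmetric subset of $L^2[0,1]$ that consists of
functions bounded by $1$ and contains the constant $1$. Let $\M(\Pi,\K)$ be the
class of models~\eqref{eq:dec} for which there is a finite random variable
$\Gamma$ such that, almost surely,
\begin{gather}
\int_0^1b_t^2\D t+\sup_t\sigma_t^2\le\Gamma,\qquad
F_t(\{|x|>y\})\le\Gamma\,\ov\Pi(y)\quad\text{for all }t\text{ and }y\in(0,1],
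\label{eq:size}\\
\big(t\mapsto m_t(\eps)\big)\in\Gamma\Lambda(\eps)\K
\quad\text{for all }\eps\in(0,1].\label{eq:shape}
\end{gather}
Condition~\eqref{eq:size} already gives $|m_t(\eps)|\le\Gamma\Lambda(\eps)$,
so~\eqref{eq:shape} only restricts the time profile of the asymmetry of the jumps.
For L\'evy processes and for symmetric jumps it holds with $\K$ consisting of
constants. No regularity of the volatility is assumed, and all the coefficients
may depend on $W$ and on the past jumps.

The local entropy $D(\rho)$, $\rho\in(0,1]$, is the logarithm of the largest
number of points in $\K\cap\rho\BB$ with mutual distances greater than $\rho/2$.
It takes values in $[\log3,\infty]$, and it is non-increasing because $\K$ is
convex and contains $0$.

\begin{theorem}\label{thm:main}
The class $\M(\Pi,\K)$ is recoverable if and only if
\begin{equation}\label{eq:test}
\int_0^1V\Big(\frac{D(\rho)}{\rho^2}\Big)^2\rho\,\D\rho<\infty.
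\end{equation}
If the integral diverges, the class is ambiguous. The two decompositions can then
be chosen with $b=0$, $\sigma=1$ and independent Brownian and jump parts.
\end{theorem}

About $D(\rho)/\rho^2$ jumps are needed to learn a profile in $\K$ to accuracy
$\rho$. Hence $\rho V(D(\rho)/\rho^2)$ is the size of the part of the compensator
that stays hidden at this accuracy. Condition~\eqref{eq:test} says that these
sizes are square summable over geometric scales.

\begin{cor}\label{cor}
The following statements hold.
\begin{itemize}
\item[\normalfont(a)] The class $\M(\Pi,\K)$ is recoverable for every $\Pi$ if and
only if $\K$ is finite-dimensional.
\item[\normalfont(b)] If $\K$ is the unit ball of $L^\infty$, so that
only~\eqref{eq:size} is assumed, the class is recoverable if and only if
$\int x\,\Pi(\D x)<\infty$.
\item[\normalfont(c)] If $D(\rho)\asymp\rho^{-1/s}$ with $s>0$, the class is
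recoverable if and only if
\[
\int_0^1x\,\ov\Pi(x)^{1+1/(2s+1)}\D x<\infty.
\]
\end{itemize}
\end{cor}

Part~(c) covers H\"older profiles of order $s$, and its critical index is
$(2s+1)/(s+1)$. As $s$ runs from $0$ to $\infty$, this index moves from the finite
variation boundary in~(b) to the full L\'evy range in~(a).

\subsection{Extensions}
Method~A involves none of the constants of the model. The usual
localisation~\cite[\S4.4.1]{JP} therefore extends the positive part of
Theorem~\ref{thm:rate} to locally bounded $b$ and to factors $U$ with locally
bounded characteristics. Both methods apply to multivariate $X$, one coordinate at
a time. Finally, the limit~\eqref{eq:rec} is preserved under an absolutely
continuous change of measure, as observed in the L\'evy case in~\cite{GI}.

\section{Proofs for Method A}
Let $P_j$ be the projection in $L^2$ onto the functions that are constant on
dyadic intervals of length $2^{-j}$. Thus
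$L_j\int_0^\cdot h=\int_0^\cdot P_jh$, and the operators $L_j-L_{j-1}$ have
orthogonal ranges in $\HH$. The intervals $((i-1)/n,i/n]$ are called cells. The
letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Preparatory results}
The following routine facts are proved in \S\ref{sec:est}.

\begin{lemma}\label{lem:est}
{\normalfont(a)} Under~\eqref{eq:size}, with probability tending to $1$,
\[
\max_{k\le n}\Big|\sum_{i\le k}G(i/n,\Delta_i^nX)-\sum_{s\le k/n}G(s,\Delta X_s)\Big|
\le n^{-1/30}
\]
simultaneously for all functions $G(t,x)$ that have Lipschitz constant at most
$\log n$ and vanish for $|x|\le1/\log n$.

{\normalfont(b)} For $U$ as in the definition of $\Sc(\Pi)$ and
$[t]_j=2^{-j}\lfloor2^jt\rfloor$, we have
$\sup_j2^j\int_0^1|U_t-U_{[t]_j}|^2\D t<\infty$ a.s.

{\normalfont(c)} For $\kappa\in[0,1)$, the integral
$\int_0^1V(\rho^{-2/(1-\kappa)})^2\rho\,\D\rho$ is finite if and only if
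$\int_0^1x\ov\Pi(x)^{1+\kappa}\D x<\infty$.
\end{lemma}

For the rest of this section fix a model in $\Sc(\Pi)$ and $p\in(1,4/3)$ with
$\int x^p\Pi(\D x)<\infty$. Write $\e_i$ and $\p_i$ for conditioning on
$\F_{(i-1)/n}$.

\begin{lemma}\label{lem:incr}
Let $Z_i^\eps=\psi_\eps(\Delta_i^nX)-\psi_\eps(\Delta_i^nX^c)$. For large $n$,
uniformly in $i\le n$ and $\eps\in[a_n,1]$,
\[
\e_i(Z_i^\eps)^2\le C\eps^{2-p}/n,\qquad
\big|n\e_iZ_i^\eps-\bar b_i+B_{n,\eps}(U_{(i-1)/n})\big|\le Cn^{-1/6}.
\]
Here $\bar b_i=n\e_i\Delta_i^nX$ is bounded and does not depend on $\eps$, and the
function $B_{n,\eps}$ has Lipschitz constant at most $C\eps^{1-p}$.
\end{lemma}

\begin{proof}
The Burkholder--Davis--Gundy inequality and the subadditivity of $x^{p/2}$ bound
$\e_i|\Delta_i^nY|^p$ by a multiple of the expected sum of $|\Delta Y_s|^p$ over
the cell. Hence $\e_i|\Delta_i^nY|^p\le C/n$. Since
$|Z_i^\eps|\le2\eps\wedge(|\Delta_i^nY|+C/n)$, the first claim follows.

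Let $\zeta(u)$ be the increment over the $i$th cell of the L\'evy martingale
obtained by freezing $\sigma$ and $c$ at the point $u$. Put
$B_{n,\eps}(u)=n\e_i\chi_\eps(\zeta(u))$, which does not depend on $i$. The
continuous martingale parts of $\Delta_i^nX$ and $\zeta(u)$ are sub-Gaussian on
the scale $n^{-1/2}$, and $\eps\ge n^{-1/2}\log n$. Markov's inequality for the
jump parts thus gives
\begin{equation}\label{eq:tail}
\p_i(|\Delta_i^nX|>\eps)+\p_i(|\zeta(u)|>\eps)\le C\eps^{-p}/n.
\end{equation}
For the same reason $\e_i|\chi_\eps(\Delta_i^nX^c)|\le Cn^{-2}$, so that
$n\e_iZ_i^\eps=\bar b_i-n\e_i\chi_\eps(\Delta_i^nX)+\Oh(1/n)$.

We now use twice the inequality
$|\chi_\eps(x)-\chi_\eps(y)|\le|x-y|\ind{|x|\vee|y|>\eps}$. On the cell we have
$\e_i|U_s-U_{(i-1)/n}|^2\le C/n$, and so
$\e_i|\Delta_i^nX-\zeta(U_{(i-1)/n})|^2\le Cn^{-2}$. By the Cauchy--Schwarz
inequality and~\eqref{eq:tail},
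\[
|n\e_i\chi_\eps(\Delta_i^nX)-B_{n,\eps}(U_{(i-1)/n})|
\le C(\eps^{-p}/n)^{1/2}\le Cn^{-1/6}.
\]
Next, $|B_{n,\eps}(u)-B_{n,\eps}(u')|\le n\e_i(|\zeta(u)-\zeta(u')|1_H)$ for an
event $H$ with $\p_i(H)\le C\eps^{-p}/n$. By H\"older's inequality the jump parts
contribute at most
\[
Cn(|u-u'|^p/n)^{1/p}(\eps^{-p}/n)^{1-1/p}=C|u-u'|\eps^{1-p}.
\]
The Brownian parts contribute at most
$Cn|u-u'|\big(\eps\p_i(H)+\e(|W_{1/n}|\ind{|W_{1/n}|>a_n})\big)$, which obeys the
same bound.
\end{proof}

\subsection{Convergence results}
\begin{proof}[Proof of Theorem~\ref{thm:rate}, positive part]
It is enough to obtain the error $\Oh_\p(a_n^{2-p}\log n)$ for each
$p\in(\beta\vee1,4/3)$. With probability tending to $1$ we have
$|\Delta_i^nX^c|\le a_n$ for all $i$. On this event, for every $\eps\ge a_n$,
\[
S^\eps=\bar X^c+M^\eps+\int_0^\cdot h^\eps,
\]
where $\bar X^c$ interpolates $X^c$ on the grid, $M^\eps$ interpolates the
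martingale with increments $Z_i^\eps-\e_iZ_i^\eps$, and $h^\eps=n\e_iZ_i^\eps$ on
the $i$th cell. Let $J$ be the least integer with $2^J\ge a_n^{p-2}$. Then
$2^J\le n$, and $e_j=a_n$ for $j\ge J$ because $p<4/3$. Hence
$\hat X^n-X^c=A^n+R^n$, where
\begin{align*}
A^n&=-L_0X^c+\sum_{j=1}^J(L_j-L_{j-1})M^{e_j}
+\sum_{j\ge1}(L_j-L_{j-1})\int_0^\cdot h^{e_j},\\
R^n&=\bar X^c-X^c+(I-L_J)M^{a_n}.
\end{align*}

Lemma~\ref{lem:incr} and the orthogonality of martingale increments give
$\e\|L_jM^\eps\|_\HH^2\le C2^j\eps^{2-p}$. The first sum in $A^n$ therefore has
expected energy at most
\[
C\sum_{j\le J}2^je_j^{2-p}\le C\sum_j2^{j(3p-4)/2}+C2^Ja_n^{2-p}\le C.
\]
The energy of the second sum is
$\sum_{j\le J}\|(P_j-P_{j-1})h^{e_j}\|^2+\|(I-P_J)h^{a_n}\|^2$. Split $h^\eps$ as
in Lemma~\ref{lem:incr}. The terms $\bar b_i$ are the same at every level, so in
total they contribute at most $C$. Since $\e|U_t-U_s|^2\le C|t-s|$, the expected
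contribution of the other terms is at most
\[
C\sum_{j\le J+1}\big(2^{-j}e_j^{2-2p}+n^{-1/3}\big)
\le C\sum_j2^{j(3p-4)}+CJn^{-1/3}\le C.
\]
Thus $\|A^n\|_\HH=\Oh_\p(1)$.

Put $r_n=a_n^{2-p}\ge a_n$. The norm $\|(I-L_J)M^{a_n}\|_\infty$ is at most the
largest oscillation of $M^{a_n}$ on a dyadic interval of length $2^{-J}$. Over the
cells that meet such an interval, the martingale increments are bounded by $4r_n$
and their conditional variances sum to at most $C2^{-J}r_n\le Cr_n^2$. Freedman's
inequality~\cite{Fre} and a union bound give
$\|(I-L_J)M^{a_n}\|_\infty=\Oh_\p(r_n\log n)$. Also
$\|\bar X^c-X^c\|_\infty=\Oh_\p(a_n)$. This proves~\eqref{eq:rate}.

Finally, for fixed $j$ the process $L_j\hat X^n$ converges in probability by
Lemma~\ref{lem:est}(a), and hence so does $L_jA^n$. Since
$\|(I-L_j)A^n\|_\infty\le2^{-j/2}\|A^n\|_\HH$, the sequence $A^n$ is Cauchy in
probability for the supremum norm. Balls of $\HH$ are closed in this norm, so the
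limit lies in $\HH$ a.s. This is~\eqref{eq:rec}.
\end{proof}

\section{Proofs for Method B}
Assume~\eqref{eq:test}. Until the proof of Theorem~\ref{thm:main}, assume also
that $D(\rho)<\infty$ for all $\rho$. Put
\[
\tau(\eps)^2=\int(x^2\wedge\eps^2)\Pi(\D x)=2\int_0^\eps y\ov\Pi(y)\D y.
\]

\subsection{Preparatory results}
We first choose the bands of jump sizes.

\begin{lemma}\label{lem:scales}
There are positive sequences $\eta_j\downarrow0$, $r_j\le1$, $D_j$ and $v_j$,
$j\ge0$, such that, with $\tau_j=\tau(\eta_j)$,
\[
r_{j+1}\le r_j/4,\quad D_{j+1}\ge2D_j,\quad D(r_j)\le D_j,\quad
\Lambda(\eta_{j+1})\le v_j,\quad
\sum_j\big(r_j^2v_j^2+D_j\tau_j^2\big)<\infty.
\]
\end{lemma}

\begin{proof}
Let $d_k=D(4^{-k})$, $N_k=16^kd_k$ and $u_k=4^{-k}V(N_k)$. By monotonicity,
\eqref{eq:test} says that $\sum u_k^2<\infty$. Since $V(tN)\le tV(N)$ for $t\ge1$,
this remains true if $d_k$ is multiplied by a factor that increases to infinity
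slowly enough. So we may assume that $D(4^{-k})\le d_k\uparrow\infty$.

The numbers $x_k=V(N_k)/N_k\le1$ decrease to $0$. If $\ov\Pi(y)\ge N_k$, then
$V(N_k)\ge yN_k$, that is, $y\le x_k$. By right-continuity $\ov\Pi(x_k)\le N_k$,
and so $\Lambda(x_k)=\int_0^1(\ov\Pi(y)\wedge\ov\Pi(x_k))\D y\le V(N_k)$.
Splitting the integral that defines $\tau$ at the points $x_l$ gives
\[
\tau(x_k)^2\le2\sum_{l\ge k}x_l\Lambda(x_{l+1})
\le2\sum_{l\ge k}\frac{V(N_{l+1})^2}{N_l}=32\sum_{l\ge k}\frac{u_{l+1}^2}{d_l}.
\]
Let $k_0=0$ and $k_{j+1}=\min\{k:d_k>2d_{k_j}\}$, and take
\[
\eta_j=x_{k_j},\qquad r_j=4^{1-k_{j+1}},\qquad D_j=2d_{k_j},\qquad
v_j=V(N_{k_{j+1}}).
\]
The four inequalities hold by construction. Moreover, $r_jv_j=4u_{k_{j+1}}$ and
\[
\sum_jD_j\tau_j^2\le64\sum_lu_{l+1}^2\sum_{j:k_j\le l}\frac{d_{k_j}}{d_l}
\le128\sum_lu_l^2.\qedhere
\]
\end{proof}

Let $\K_j=(r_j^{-1}\K)\cap\BB$, and let $\Nc_j$ be a maximal subset of $\K_j$ with
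mutual distances greater than $1/2$. Then $|\Nc_j|\le e^{D_j}$, and every point of
$\K_j$ is within distance $1/2$ of $\Nc_j$. For $j\le l$ set
\[
w_{jl}=\tau_l(D_jD_l)^{1/4}.
\]
The next deterministic lemma is the core of the argument.

\begin{lemma}\label{lem:series}
Suppose that $\delta_l\in v_l\K$ and $|\ip f{\delta_l}|\le w_{jl}$ for all
$0\le j\le l$ and $f\in\Nc_j$. Then $\sum_l\delta_l$ converges in $L^2$.
\end{lemma}

\begin{proof}
Let $w_j=\sum_{l\ge j}w_{jl}\le\sum_{l\ge j}2^{-(l-j)/4}\tau_l\sqrt{D_l}$. By
Young's inequality and Lemma~\ref{lem:scales}, the sequence
$\alpha_j=(r_jv_j)\vee(2w_j)$ is square summable.

We claim that $\delta_j\in\alpha_j\K_j$. As $\alpha_j\ge r_jv_j$, it suffices to
check that $\|\delta_j\|\le\alpha_j$. If $\|\delta_j\|>r_jv_j$, then the unit
vector $h=\delta_j/\|\delta_j\|$ lies in $\K_j$. Some $f\in\Nc_j$ then satisfies
$\ip fh\ge1/2$, which gives $\|\delta_j\|\le2w_{jj}\le\alpha_j$.

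Fix $i<J$. For $i\le j\le J$ put $T_j=\sum_{j\le l<J}\delta_l$ and
$t_j=\sup_{h\in\K_j}\ip h{T_j}$, so that $t_J=0$. Given $h\in\K_j$ with $j<J$,
take $f\in\Nc_j$ with $\|h-f\|\le1/2$. Then
$2(h-f)\in(4r_j^{-1}\K)\cap\BB\subset\K_{j+1}$, and therefore
\[
\ip h{T_j}=\ip f{T_j}+\ip{h-f}{\delta_j}+\ip{h-f}{T_{j+1}}
\le w_j+\tfrac12\alpha_j+\tfrac12t_{j+1}.
\]
Thus $t_j\le\alpha_j+t_{j+1}/2$, which implies
$\sum_{i\le j<J}t_j^2\le4\sum_{j\ge i}\alpha_j^2$. Since
$\|T_j\|^2-\|T_{j+1}\|^2\le2\ip{\delta_j}{T_j}\le2\alpha_jt_j$, summation gives
$\|T_i\|^2\le4\sum_{j\ge i}\alpha_j^2$. The partial sums are therefore Cauchy.
\end{proof}

Now fix a model in $\M(\Pi,\K)$. The contribution of the $l$th band is
\[
g_l(t)=m_t(\eta_{l+1})-m_t(\eta_l)=\int\varphi_l(x)F_t(\D x),\qquad
\varphi_l=\psi_{\eta_l}-\psi_{\eta_{l+1}}.
\]
By~\eqref{eq:size} and~\eqref{eq:shape} we have
$\int\varphi_l^2\D F_t\le\Gamma\tau_l^2$ and $g_l\in2\Gamma v_l\K$. We estimate the
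products $\ip f{g_l}$ by a point process version of Catoni's truncated
mean~\cite{Cat}. For $j\le l$ and $f\in\Nc_j$, fix a Lipschitz function
$\tilde f\in\BB$ with $\|\tilde f-f\|\le w_{jl}/v_l$, and define
\[
\kappa=\frac{(D_jD_l)^{1/4}}{\tau_l},\qquad
G_{fjl}(t,x)=\psi_{1/\kappa}\big(\tilde f(t)\varphi_l(x)\big),\qquad
T_{fjl}=\sum_{s\le1}G_{fjl}(s,\Delta X_s).
\]

\begin{lemma}\label{lem:stat}
Almost surely $\sup|T_{fjl}-\ip f{g_l}|/w_{jl}<\infty$, where the supremum is over
$j\le l$ and $f\in\Nc_j$.
\end{lemma}

\begin{proof}
Drop the indices of $G$ and $T$. The variable
$\exp\big(\pm\kappa T-\iint(e^{\pm\kappa G}-1)\D F_t\D t\big)$ is the terminal
value of a positive local martingale started at $1$. Using
$e^{\psi_1(y)}-1\le y+y^2$, we obtain
\[
\e\exp\big(\pm\kappa(T-\ip{\tilde f}{g_l})-\Gamma\kappa^2\tau_l^2\big)\le1.
\]
We have $\kappa\tau_l^2=w_{jl}$, $\kappa w_{jl}=\sqrt{D_jD_l}$ and
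$|\ip{\tilde f-f}{g_l}|\le2\Gamma w_{jl}$. Hence, for $u>1$,
\[
\p\big(|T-\ip f{g_l}|>(3\Gamma+u)w_{jl}\big)\le2\exp\big(-u\sqrt{D_jD_l}\big).
\]
Since $\log|\Nc_j|\le\sqrt{D_jD_l}$ and $D_jD_l\ge2^l$, the sum of these bounds
over all indices is at most $2\sum_l(l+1)\exp(-(u-1)2^{l/2})$. This tends to $0$
as $u\to\infty$.
\end{proof}

\subsection{Convergence results}
\begin{proof}[Proof of Theorem~\ref{thm:main}, positive part]
Suppose first that $D$ is finite. Let $\|h\|_\K=\inf\{t>0:h\in t\K\}$, and let
$\hat g_l$ be the minimiser over $L^2$ of
\begin{equation}\label{eq:fit}
\Psi_l(h)=\frac{\|h\|_\K}{v_l}+\frac{\|h\|^2}{v_l^2}
+\max_{j\le l,\,f\in\Nc_j}\frac{|T_{fjl}-\ip fh|}{w_{jl}}.
\end{equation}
The minimiser exists and is unique because $\Psi_l$ is lower semicontinuous and
strongly convex. By Lemma~\ref{lem:stat}, the variable
$\Gamma'=1+\sup_l\Psi_l(g_l)$ is a.s.\ finite. As $\Psi_l(\hat g_l)\le\Gamma'$ too,
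Lemma~\ref{lem:series} applies to $\delta_l=(\hat g_l-g_l)/(2\Gamma')$. Thus
\begin{equation}\label{eq:conv}
\sum_l(\hat g_l-g_l)\quad\text{converges in }L^2[0,1]\text{ a.s.}
\end{equation}

Define $\hat g_l^n$ in the same way, with $T_{fjl}$ replaced by
$\sum_{i\le n}G_{fjl}(i/n,\Delta_i^nX)$. Choose a deterministic sequence
$J=J_n\to\infty$ so slowly that, for large $n$, the numbers $J$ and $1/\eta_J$ are
at most $\log n$, and so are $v_l$, $1/w_{jl}$ and the Lipschitz constants of
$G_{fjl}$ for all $l<J$. Method~B is given by
\begin{equation}\label{eq:B}
\hat X^n_t=\sum_{i\le nt}\psi_{\eta_J}(\Delta_i^nX)
+\int_0^{\lfloor nt\rfloor/n}\sum_{l<J}\hat g_l^n(s)\D s.
\end{equation}
It depends on the model only through $\Pi$ and $\K$.

On the event of Lemma~\ref{lem:est}(a), the passage to discrete data changes
$\Psi_l$ by at most $n^{-1/30}\log n$ for $l<J$. Since
$\Psi_l(h)\ge\Psi_l(\hat g_l)+\|h-\hat g_l\|^2/v_l^2$, it follows that
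$\|\hat g_l^n-\hat g_l\|^2\le2n^{-1/30}\log^3n$. Hence
$\sum_{l<J}\|\hat g_l^n-\hat g_l\|\cip0$. Now apply Lemma~\ref{lem:est}(a) to
$\chi_{\eta_J}$ and use~\eqref{eq:trunc}. Uniformly over the grid points $t$,
\[
\hat X^n_t=X^c_t+Y^{\eta_J}_t
+\int_0^t\Big(b-m(\eta_0)+\sum_{l<J}(\hat g_l-g_l)\Big)\D s+o_\p(1).
\]
We have $\langle Y^{\eta_J}\rangle_1\le\Gamma\tau_J^2\to0$, so that
$\|Y^{\eta_J}\|_\infty\cip0$. Together with~\eqref{eq:conv} and the continuity of
the limit, this proves~\eqref{eq:rec}.

If $D(\rho)=\infty$ for some $\rho$, then~\eqref{eq:test} forces
$\int x\,\Pi(\D x)=V(\infty)<\infty$. In that case $m(\eps)$ converges boundedly as
$\eps\to0$. By Lemma~\ref{lem:est}(a) and~\eqref{eq:trunc}, the process
$\sum_{i\le nt}\psi_{1/\log n}(\Delta_i^nX)$ satisfies~\eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sde}, positive part]
Let $\K=\{f:|f|\le1,\ \|f-P_jf\|\le2^{-j/2}\text{ for all }j\}$. In a model of
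$\Sc(\Pi)$ we have $m_t(\eps)=\int\chi_\eps(c(U_{t-},z))\lambda(\D z)$, and the
integrand vanishes unless $\gamma(z)>\eps$. So $m_t(\eps)$ is a function of
$U_{t-}$ that is bounded by $\Lambda(\eps)$ and has Lipschitz constant
$C\Lambda(\eps)$. By Lemma~\ref{lem:est}(b), $\Sc(\Pi)\subset\M(\Pi,\K)$.

Take the least $j$ with $2^{-j/2}\le\rho/8$. The projection $P_j$ sends points of
$\K\cap\rho\BB$ at distance greater than $\rho/2$ to points at distance greater
than $\rho/4$ in a $2^j$-dimensional ball of radius $\rho$. Comparing volumes
gives $D(\rho)\le2^j\log9\le C\rho^{-2}$. By the concavity of $V$ and
Lemma~\ref{lem:est}(c) with $\kappa=1/2$, condition~\eqref{eq:test43}
implies~\eqref{eq:test}.
\end{proof}

\section{Cases when recovery fails}
We give each band of jump sizes an independent random skewness, and then resample
the skewness while keeping the path fixed. The Brownian motion is split between
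the bands, so that the resampling can be done in each band separately.

\subsection{Two decompositions of one process}\label{sec:two}
Both integral tests are satisfied when $\Pi$ is finite, so assume that it is
infinite. Let
\begin{equation}\label{eq:gamma}
\gamma(z)=\sup\{y\in(0,1]:\ov\Pi(y)>z\},\qquad z>0.
\end{equation}
This function maps Lebesgue measure to $\Pi$, and $V(N)=\int_0^N\gamma(z)\D z$.
Given $0=N_{-1}<N_0<N_1<\cdots\to\infty$, set
\[
\rho_k=4^{-k},\qquad I_k=(N_{k-1},N_k],\qquad v_k=\int_{I_k}\gamma,\qquad
s_k^2=\int_{I_k}\gamma^2\Big/\int_0^\infty\gamma^2.
\]
Since $\rho_kV(N_k)=\sum_{l\le k}4^{l-k}\rho_lv_l$, Young's inequality shows that
\begin{equation}\label{eq:young}
\sum_k\rho_k^2V(N_k)^2=\infty\quad\Longrightarrow\quad\sum_k\rho_k^2v_k^2=\infty.
\end{equation}
For $|\vartheta|\le1/2$, let $q(\vartheta,\cdot)$ be the quantile function of the
density $(1+\vartheta x)/2$ on $[-1,1]$. This law has mean $\vartheta/3$, and
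implicit differentiation gives $|\partial_\vartheta q|\le1$.

Take the following independent objects: a process $U$, possibly trivial; random
parameters $\omega_k$; Brownian motions $W^k$; and a unit rate Poisson measure
$\mu$ of points $(t,z,y)\in[0,1]\times(0,\infty)\times(0,1)$. The filtration is
generated by these objects, with all the $\omega_k$ known at time $0$. Let
$\theta_k$ be a predictable process that is determined by $(\omega_k,U)$ and
bounded by $1/2$. A point with $z\in I_k$ produces the jump
$\gamma(z)q(\theta_k(t),y)$. Let $Y^{(k)}$ be the sum of these jumps minus its
compensator $\frac{v_k}3\int_0^\cdot\theta_k$, and put
\[
X=W+Y,\qquad W=\sum_ks_kW^k,\qquad Y=\sum_kY^{(k)}.
\]
Both series converge as square integrable martingales. The process
$s_kW^k+Y^{(k)}$ is a function of the data
\[
O_k=\Big(\big\{(t,z,q(\theta_k(t),y)):(t,z,y)\in\mu,\ z\in I_k\big\},\quad
s_kW^k-\frac{v_k}3\int_0^\cdot\theta_k\Big).
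\]
Consider the laws of $O_k$ under two fixed profiles $\theta$ and $\bar\theta$.
Bound the divergence between the laws of the marks by their $\chi^2$-distance, and
note that $v_k^2\le N_k\int_{I_k}\gamma^2$. The Kullback--Leibler divergence
between the two laws is then at most
\begin{equation}\label{eq:KL}
\Big(\frac23N_k+\frac{v_k^2}{18s_k^2}\Big)\|\theta-\bar\theta\|^2
\le C_0N_k\|\theta-\bar\theta\|^2,
\end{equation}
where $C_0$ depends only on $\Pi$.

Independently for each $k$, draw a fresh copy of
$(\omega_k,W^k,\mu|_{z\in I_k})$ from its conditional law given $(U,O_k)$, and
mark the new objects with primes. Together with $U$, the primed family has the same
law as the original one, and $O_k'=O_k$. Hence $X=W'+Y'$ is a second decomposition
of the same process, in the primed filtration, and
\begin{equation}\label{eq:diff}
W-W'=\sum_k\int_0^\cdot\xi_k,\qquad \xi_k=\frac{v_k}3(\theta_k-\theta_k').
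\end{equation}
Given $U$, the $\xi_k$ are independent and symmetric.

\begin{lemma}\label{lem:cotype}
If $\sum_k\|\xi_k\|^2=\infty$ a.s., then $W-W'\notin\HH$ a.s. If
$\sum_k\|\xi_k\|_{L^1}^2=\infty$ a.s., then $W-W'$ has infinite variation a.s.
\end{lemma}

\begin{proof}
Let $r=2$ in the first case and $r=1$ in the second, and condition on $U$. The
derivative of $L_j(W-W')$ is $\sum_kP_j\xi_k$. So it suffices to show that
$\sup_j\|\sum_kP_j\xi_k\|_{L^r}=\infty$ a.s. This is a tail event, and by symmetry
we may multiply the $\xi_k$ by independent random signs $\varsigma_k$. The space
$L^r$ has cotype~$2$. Together with the Kahane and Paley--Zygmund inequalities,
see~\cite[Ch.~4 and~9]{LT}, this gives a universal $c>0$ such that
\[
\p\Big(\Big\|\sum_k\varsigma_kP_j\xi_k\Big\|_{L^r}^2
\ge c\sum_k\|P_j\xi_k\|_{L^r}^2\ \Big|\ (\xi_k)\Big)\ge c.
\]
The last sum tends to infinity with $j$. The tail event thus has probability at
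least $c$, and hence probability one.
\end{proof}

We also need an elementary fact. If $Z_k\in[0,1]$ are random variables with
$\e Z_k\ge c$, and $w_k\ge0$ are constants with $\sum w_k=\infty$, then
\begin{equation}\label{eq:fatou}
\p\Big(\sum_kw_kZ_k=\infty\Big)\ge c.
\end{equation}
Indeed, the averages $\sum_{k\le j}w_kZ_k/\sum_{k\le j}w_k$ lie in $[0,1]$, have
mean at least $c$, and tend to $0$ where the series converges. If the $Z_k$ are
independent, the probability in~\eqref{eq:fatou} equals one.

\subsection{Proofs of ambiguity}
\begin{proof}[Proof of Theorem~\ref{thm:main}, negative part]
Suppose that~\eqref{eq:test} fails. There are finite sets
$\Theta_k\subset\K\cap\rho_k\BB$, with mutual distances greater than $\rho_k/2$
and non-decreasing cardinalities at least $3$, such that
$N_k=\rho_k^{-2}\log|\Theta_k|$ satisfies $\sum\rho_k^2V(N_k)^2=\infty$. If $D$ is
finite, take sets of maximal cardinality. Otherwise $V(\infty)=\infty$, and
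sufficiently large sets will do.

Use the construction above with trivial $U$ and with $\theta_k$ uniform on
$c_0\Theta_k$, where $0<c_0\le1/2$ and $C_0c_0^2\le1/10$. Then $W$ and $Y$ are
independent, and~\eqref{eq:size} holds. Moreover,
\[
m_t(\eps)=\sum_k\theta_k(t)\int_{I_k}\int_{-1}^1\chi_\eps(\gamma(z)x)\frac x2\,\D x\,\D z.
\]
The coefficients are non-negative and sum to at most $\Lambda(\eps)$,
so~\eqref{eq:shape} holds as well.

By~\eqref{eq:KL} with $\bar\theta=0$, the mutual information between $\theta_k$
and $O_k$ is at most $\frac1{10}\log|\Theta_k|$. Since $\theta_k'$ is a randomised
function of $O_k$, Fano's inequality, see~\cite[Ch.~2]{Tsy}, gives
\[
\p(\theta_k'\ne\theta_k)\ge1-\frac1{10}-\frac{\log2}{\log3}>\frac14.
\]
On this event $\|\xi_k\|\ge c_0\rho_kv_k/6$. By~\eqref{eq:young}
and~\eqref{eq:fatou} we have $\sum\|\xi_k\|^2=\infty$ a.s., and
Lemma~\ref{lem:cotype} applies.
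\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part~(c) follows from Lemma~\ref{lem:est}(c) with $\kappa=1/(2s+1)$. In part~(b),
multiples of the Rademacher functions show that $D\equiv\infty$. In part~(a), if
$\K$ is finite-dimensional then $D$ is bounded, and Lemma~\ref{lem:est}(c) with
$\kappa=0$ gives~\eqref{eq:test}. Otherwise $\K$ contains a ball of each finite
dimension, so there are $t_j\downarrow0$ with $D(t_j)\ge2^j$. Let $\Pi$ have mass
$2^jt_j^{-2}$ at the point $2^{-j}t_j$. Then $\int x^2\Pi(\D x)<\infty$, and
$V(D(\rho)/\rho^2)\ge1/t_j$ for $\rho\le t_j$. The integral in~\eqref{eq:test} is
at least $1/2$ over every interval $(0,t_j]$, so it diverges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sde}, negative part]
Take $N_k=\rho_k^{-4}$. If~\eqref{eq:test43} fails, then
$\sum\rho_k^2v_k^2=\infty$ by Lemma~\ref{lem:est}(c) and~\eqref{eq:young}. Let $U$
be a Brownian motion in $\R^3$ with $U_0$ uniform on $[0,1]^3$. Let $\omega_k$
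consist of independent random signs $\omega_{k,Q}$, indexed by the cubes $Q$ of
the lattice $\rho_k\mathbb Z^3$. With
$\phi(u)=\min_{i\le3}\operatorname{dist}(u_i,\mathbb Z)$, set
\[
f_k(u)=\rho_k\,\omega_{k,Q}\,\phi(u/\rho_k)\quad\text{for }u\in Q,\qquad
\theta_k(t)=f_k(U_t).
\]
The function $f_k$ is bounded by $\rho_k/2$. It vanishes on the faces of the
cubes, so it is $1$-Lipschitz. Both decompositions therefore belong to $\Sc(\Pi)$,
the first with $c(u,(z,y))=\gamma(z)q(f_k(u),y)$ for $z\in I_k$.

Let $\ell_Q$ be the time that $U$ spends in $Q$, and fix a large number $K$. Call a
time $t$ \emph{good at level} $k$ if $\phi(U_t/\rho_k)\ge1/K$ and the cube $Q$
containing $U_t$ has $\ell_Q\le K\rho_k^2$. The expected occupation time of this
cube is at most
\[
\int_0^1\p\big(|U_s-U_t|\le\sqrt3\rho_k\big)\D s
\le C\int_0^1\big(1\wedge\rho_k^3s^{-3/2}\big)\D s\le C\rho_k^2.
\]
Also, $U_t/\rho_k$ is uniform modulo $\mathbb Z^3$. Hence a given time fails to be
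good with probability at most $C/K$. Let $H_k$ be the event that the good times at
level $k$ have measure at least $1/2$. It is determined by $U$, and
$\p(H_k)\ge1-C/K$.

We now argue as in Assouad's lemma. Condition on $U$, and consider a cube with
$\ell_Q\le K\rho_k^2$. Whatever the other signs are, the two values of
$\omega_{k,Q}$ give laws of $O_k$ whose divergence is at most
$C_0N_k\rho_k^2\ell_Q\le C_0K$, by~\eqref{eq:KL}. By the Bretagnolle--Huber
inequality~\cite[Lem.~2.6]{Tsy}, any guess of this sign based on $(U,O_k)$ is
wrong with probability at least $e^{-C_0K}/4$. This applies to the guess
$\omega'_{k,Q}$. Integrating over the good times, we find $c_K>0$ such that
\begin{equation}\label{eq:assouad}
\e\big(\|\theta_k-\theta_k'\|_{L^1}\mid U\big)\ge c_K\rho_k1_{H_k}.
\end{equation}
By~\eqref{eq:fatou}, the event $\{\sum\rho_k^2v_k^21_{H_k}=\infty\}$ has
probability at least $1-C/K$. Given $U$ in this event, apply~\eqref{eq:fatou} to
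the independent variables $\|\theta_k-\theta_k'\|_{L^1}^2/\rho_k^2\in[0,1]$, over
those $k$ for which $H_k$ occurs. It follows that $\sum\|\xi_k\|_{L^1}^2=\infty$
with probability at least $1-C/K$. Let $K\to\infty$ and use
Lemma~\ref{lem:cotype}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
The left side of~\eqref{eq:trunc} is the same in both decompositions. For
$p\in(\beta,2]$ we have $\e(Y_1^\eps)^2\le C\eps^{2-p}$, and $m_t(\eps)$ is a
function of $U_{t-}$ with Lipschitz constant $C\Lambda(\eps)\le C\eps^{1-p}$.
Hence, for every $\eps\in(0,1]$,
\[
\e\|(L_j-L_{j-1})R\|_\HH^2\le C\big(1+2^j\eps^{2-p}+2^{-j}\eps^{2-2p}\big).
\]
Taking $\eps=2^{-2j/p}$ and summing over the levels gives
$\e\|L_jR\|_\HH^2\le C2^{j(3-4/p)}$. This proves the first claim, because
$\|L_jR\|_\HH^2=n\sum_i(\Delta_i^nR)^2$ for $n=2^j$.

For the second claim, take $r$ with $p\vee1<r<\beta$. Then $v_k\ge N_k^{1-1/r}$
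for infinitely many $k$, since otherwise $\gamma(z)\le V(z)/z\le Cz^{-1/r}$ and
$\beta\le r$. By~\eqref{eq:assouad} we have $\|\theta_k-\theta_k'\|\ge c\rho_k$
with probability at least $c$. Since $f_k-f_k'$ is $2$-Lipschitz, we also have
$\e\|(I-P_j)(\theta_k-\theta_k')\|^2\le C2^{-j}$. Let $n=2^j$ be a large fixed
multiple of $\rho_k^{-2}$. Along the above values of $k$, with probability bounded
away from zero,
\[
\|P_j\xi_k\|^2\ge c\rho_k^2v_k^2\ge cn^{3-4/r}.
\]
Given $(U,\xi_k)$, the sum of the other terms in~\eqref{eq:diff} is symmetric. So
$\|L_jR\|_\HH\ge\|P_j\xi_k\|$ with conditional probability at least $1/2$, and the
claim follows.
\end{proof}

\subsection{Optimality of the rate}
\begin{proof}[Proof of Theorem~\ref{thm:rate}, negative part]
Let $X=W+Y$, where $Y$ is the symmetric L\'evy process whose absolute jumps have
intensity $\Pi$. Suppose that~\eqref{eq:rate} holds. Let $(W',Y')$ be a copy of
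$(W,Y)$, depending on $n$, with the same observed increments. Apply the procedure
with the same auxiliary randomness to both. Then, for any integers $k=k_n$,
\begin{equation}\label{eq:var}
\sum_{i\le k}|\Delta_i^k(W-W')|=\Oh_\p\big(1+kn^{p/2-1}\big).
\end{equation}
If $p<1$, resample the Brownian bridges inside the cells and take $k=2n$. The left
side of~\eqref{eq:var} is then of order $\sqrt n$, a contradiction.

If $1\le p<\beta$, pick $r\in(p,\beta)$. There are infinitely many $x=2^{-j}$ for
which $\pi_x=\Pi((x/2,x])\ge x^{-r}$. We work along $n=x^{-2}$, noting that
$\pi_x/n\to0$. In each cell that contains exactly one jump $y$ with
$|y|\in(x/2,x]$, propose to replace $y$ by $-y$ and to add to $W$ a linear
function with increment $2y$ over the cell. This move is an involution and leaves
$\Delta_i^nX$ unchanged. Accept it with the Metropolis probability, namely the
minimum of $1$ and the ratio of the $N(0,1/n)$ densities at $\Delta_i^nW+2y$ and at
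$\Delta_i^nW$. Since $|y|\le n^{-1/2}$, the mean acceptance probability is bounded
below by a positive constant.

The step is reversible, so it produces a copy $(W',Y')$ as required. The variables
$\Delta_i^n(W-W')$ are i.i.d.\ and symmetric, and each exceeds $x$ in modulus with
probability at least $c\pi_x/n$. Let $k$ be a power of $2$ with
$k\asymp n^{1-p/2}$. Then $k\to\infty$ and $\pi_x/k\to\infty$. With probability
tending to $1$, a given block of $n/k$ cells contains at least $c\pi_x/k$ such
large increments. Condition on the moduli and apply the Paley--Zygmund inequality
to the signs. This gives $|\Delta_i^k(W-W')|\ge cx(\pi_x/k)^{1/2}$ with
probability at least $c$, independently over $i\le k$. With probability tending to
$1$, the left side of~\eqref{eq:var} is therefore at least
$cx(k\pi_x)^{1/2}\ge cn^{(r-p)/4}$. The right side is $\Oh_\p(1)$, which is again
a contradiction.
\end{proof}

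\section{Some estimates for It\^o semimartingales}\label{sec:est}
\begin{proof}[Proof of Lemma~\ref{lem:est}]
Part (a). Let $H$ be the indicator of the predictable set on which
$\int_0^tb_s^2\D s+\sigma_t^2+\int x^2F_t(\D x)\le C$. For large $C$, the process
$\int H\D X$ coincides with $X$ with probability close to $1$. So we may assume
that this bound holds everywhere.

Let $u=n^{-1/8}$. Jumps larger than $u$ have intensity at most $Cu^{-2}$. The
probability that some cell contains two of them is thus at most
$Cn^{-1}u^{-4}\to0$. Remove these jumps from $X$. On each cell, what remains is a
drift of size $\Oh(n^{-1/2})$ plus a martingale with jumps bounded by $u$. By the
Burkholder--Davis--Gundy inequality, the oscillation of this martingale on the
cell has fourth moment at most $C(n^{-2}+u^2/n)\le Cn^{-5/4}$. Hence, with
probability tending to $1$, the remaining process oscillates by at most
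$n^{-1/20}$ on every cell.

On these events, and for large $n$, a cell without a jump larger than
$1/(2\log n)$ contributes zero to both sums. There are at most $4[X]_1\log^2n$
other cells, and each contributes at most $(n^{-1}+n^{-1/20})\log n$ to the
difference. The claim follows.

Part (b). The drift of $U$ is Lipschitz, so it suffices to treat a scalar
martingale $M$ with $\D\langle M\rangle_t\le C\D t$. It\^o's formula and Fubini's
theorem give
\[
2^j\int_0^1(M_t-M_{[t]_j})^2\D t\le[M]_1+2\int_0^1w_j(s)(M_{s-}-M_{[s]_j})\D M_s,
\]
where $w_j(s)=1-2^j(s-[s]_j)\in[0,1]$. The stochastic integral has second moment
at most $C2^{-j}$, so it tends to $0$ a.s.

Part (c). Define $\gamma$ by~\eqref{eq:gamma}, with $\sup\emptyset=0$. The
substitution $\rho^2=N^{\kappa-1}$ turns the first integral into a multiple of
$\int_1^\infty(V(N)/N)^2N^\kappa\D N$. The ratio $V(N)/N$ is the average of the
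bounded non-increasing function $\gamma$ over $(0,N]$. By the bound
$V(N)/N\ge\gamma(N)$ and Hardy's inequality, which applies since $\kappa<1$, the
integral is finite if and only if $\int_0^\infty\gamma(z)^2z^\kappa\D z<\infty$.
By Fubini's theorem the latter integral equals
$\frac2{1+\kappa}\int_0^1x\ov\Pi(x)^{1+\kappa}\D x$.
\end{proof}

\end{document}
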